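\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\def\Ad{\operatorname{Ad}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Frac{\operatorname{Frac}}
\def\ord{\operatorname{ord}}
\def\pr{\operatorname{pr}}
\def\D{\Delta}
\def\Z{\mathbb Z}
\def\ot{\otimes}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\Gal{\mathfrak G}
\def\Ga{\mathbb G_a}
\def\Gm{\mathbb G_m}
\def\tH{\widetilde H}
\def\tQ{\widetilde Q}
\def\be{\mathbf e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Affine prime regular Hopf algebras of GK-dimension one over an arbitrary field}
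\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the affine prime regular Hopf algebras of GK-dimension one over an arbitrary field. All parameters are determined over every perfect field, and over every field whose characteristic does not divide the PI-degree. In the remaining case one parameter is an abelian extension of Hopf algebras. As consequences, 1) we address the problem of Brown and Zhang on the base field and 2) we find the smallest field of definition of every such algebra in characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}

In this paper $k$ is an arbitrary field, of characteristic $p\ge0$, with algebraic closure $\bar k$, separable closure $k_s$ and absolute Galois group $\Gal$. A ring is \emph{regular} if its global dimension is finite. We write $\cH$ for the class of affine prime regular Hopf algebras of GK-dimension one.

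The study of $\cH$ began with Lu, Wu and Zhang \cite{LWZ}, who proved that the integral order equals the PI-degree. Liu \cite{Li1} found new examples. Brown and Zhang \cite{BZ1} generalized them and classified the algebras whose integral minor is extreme. Wu, Liu and Ding \cite[Theorem 8.3]{WLD} discovered the algebras $D(m,d,\xi)$ and completed the list, and Liu \cite{Li2} later weakened the regularity hypothesis. These classifications all assume that $k$ is algebraically closed of characteristic zero. In \cite[Question 1.13 and the paragraph after it]{BZ2}, Brown and Zhang ask:

\smallskip
(\textbf{Q}) \emph{What is the classification if $p>0$, or if $k$ is not algebraically closed?}
\smallskip

Our main result, Theorem \ref{main}, makes no assumption on $k$. Every $H\in\cH$ contains a canonical commutative Hopf subalgebra $k[G]$, where $G$ is a form of $\Gm$ or of $\Ga$.

If $G$ is a torus, then $H$ is $k[G]$, a form of the infinite dihedral group algebra, or a cyclic Galois twist of one of $B^+(n,\omega,q)$, $B^-(n,\omega,q)$, $D(m,d,q)$. The family $B^+$ extends the generalized Liu algebras to the case $p\mid n$, and $B^-$ exists only in that case. These parameters are complete invariants.

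If $G$ is unipotent, then $H$ is built from an abelian extension $E$ of $k[G]$, of some degree $t$ dividing the PI-degree. There is one general construction, which includes the infinite dimensional Taft algebras, and an exceptional one for $p=2$. Theorem \ref{ab} determines the possible $E$ when $k$ is perfect, when $p\nmid t$, and when $t=p$. If $k$ is imperfect and $t$ is a proper multiple of $p$, the reduction to $E$ still holds, but we do not compute the set of these extensions.

The plan is as follows. The winding automorphisms of the integral are inner on the quotient ring. This gives canonical gradings even when $p$ divides their order, and a Hopf subalgebra $\tH$ with three explicit generators. All of this descends to $k$. The key step, Proposition \ref{mob}, is a Ptolemy identity in $H^{\ot3}$. It forces the grading of $k[G]$ to preserve a cross-ratio, which leaves five possibilities. We reconstruct $H$ in each of them.

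Several ideas come from earlier work. Lemma \ref{basic} contains a form of \cite[Theorem 7.1]{LWZ}. The bigrading and its commutation rule are from \cite{BZ1}. The passage through $\tH$, and the outline of Proposition \ref{dih}, are from \cite{WLD}, and we rely on that paper for the existence of $D(m,d,\xi)$. Section 3 uses logarithmic derivatives as in Samuel \cite{Sa}, and the Ptolemy identity is suggested by the pentagon relation in Kashaev \cite{Ka}. The simplest example with $p$ dividing the PI-degree is in \cite[Subsection 2.3]{BZ1}. Coproducts like \eqref{cb} occur in \cite{BZ3}.

Section 2 collects preliminaries, and Section 3 solves some cocycle equations. The examples are constructed in Section 4. Section 5 determines $\tH$, and Section 6 relates $\tH$ to $H$. The last two sections treat the primitive and group-like cases and end with the main theorem.

\section{Preliminaries}

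We write $X^+=X\cap\ker\epsilon$ and $\Ad(z)h=zhz^{-1}$. An element $z$ \emph{implements} an automorphism $\sigma$ if $zh=\sigma(h)z$ for all $h$. Elements of $k[G]^{\ot j}$ are written as functions of $x_1,\dots,x_j\in G$, and $e$ is the identity of $G$. We put
$$\delta j=\frac{j(x_1)j(x_2)}{j(x_1x_2)},\qquad \delta J=\frac{J(x_1,x_2)J(x_1x_2,x_3)}{J(x_2,x_3)J(x_1,x_2x_3)}.$$

\subsection{Ring theory}
We use the following facts.

$\bullet$ An affine prime algebra of GK-dimension one is finite over its affine center \cite{SW}.

$\bullet$ An affine noetherian PI Hopf algebra has bijective antipode \cite{Sk}. It is AS-Gorenstein, and its injective dimension is its GK-dimension \cite{WZ}. The global dimension of a Hopf algebra is the projective dimension of the trivial module \cite{LL}. So algebras in $\cH$ are hereditary, with $\dim\Ext^1_H(k,H)=1$.

$\bullet$ A hereditary noetherian ring is a product of prime rings and artinian rings. The center of a hereditary prime PI ring is a Dedekind domain \cite[5.4.6, 13.9.16]{MR}.

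\begin{lemma}\label{base}
$H\in\cH$ if and only if $H\ot\bar k\in\cH$.
\end{lemma}
\begin{proof}
Only the primeness of $H\ot\bar k$ needs an argument. This algebra is noetherian and hereditary. The center of $H$ is a domain with the rational point $\epsilon$, so its spectrum is geometrically connected. Hence $H\ot\bar k$ is indecomposable and not artinian, so it is prime.
\end{proof}

\subsection{Winding automorphisms}
For a character $\pi$ put $\Xi^l_\pi(h)=\sum\pi(h_1)h_2$ and $\Xi^r_\pi(h)=\sum h_1\pi(h_2)$. These maps commute, and
\begin{equation}\label{wind}
\D\Xi^l=(\Xi^l\ot1)\D,\quad \D\Xi^r=(1\ot\Xi^r)\D,\quad(\Xi^r\ot1)\D=(1\ot\Xi^l)\D,\quad S\Xi^r=(\Xi^l)^{-1}S.
\end{equation}

Let a finite group $\Gamma$ of characters act on a bialgebra $H$ by right windings, with invariants $A$. Then $H$ is \emph{Galois} over $A$ if there are $a_i,b_i$ with $\sum a_i\Xi^r_\gamma(b_i)=\delta_{\gamma,\epsilon}$. This holds if $H$ is a Hopf algebra: use $\sum S(h_1)\ot h_2$, where $\gamma(h)=\delta_{\gamma,\epsilon}$. It also holds if $\Gamma$ permutes a complete set of orthogonal idempotents simply transitively, or if $\Gamma=\langle\gamma\rangle$ has order $p$ and $\Xi^r_\gamma(h)=h-1$ for some $h$.

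In the Galois case $H$ is finitely generated projective over $A$ on both sides, $H\ot_AH\cong H^{\oplus|\Gamma|}$, and $M=M^\Gamma\ot_AH$ for each $\Gamma$-equivariant right $H$-module $M$ \cite[Section 8.3]{Mo}. If $A$ is commutative, then $H$ is an $A$-generator, so the trace $H\to A$ is onto.

\begin{lemma}\label{anti}
If a bialgebra $H$ is Galois over $A$, and $A$ lies in a Hopf subalgebra, then $H$ is a Hopf algebra.
\end{lemma}
\begin{proof}
We need $h\ot h'\mapsto(h\ot1)\D(h')$ to be bijective. It is a map of $\Gamma$-equivariant right $H$-modules. On the invariants $H\ot A$ it has the inverse $h\ot a\mapsto\sum hS(a_1)\ot a_2$.
\end{proof}

\begin{lemma}\label{rec}
Let $\pi$ be a character of order $n$ of a Hopf algebra $H$. Suppose that the invariants $A$ of $\Xi^r_\pi$ form the coordinate ring of a smooth geometrically irreducible curve, and that some $0\ne a\in A$ implements $\Xi^r_\pi$. Then $H\in\cH$. The same holds for left windings.
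\end{lemma}
\begin{proof}
$H$ is projective of rank $n$ over $A$, so it is affine of GK-dimension one. The trivial module is a summand of $H\ot_Ak=k^\Gamma$, so $H$ is regular. For a nonzero ideal $I$, the ideal $\{h\mid a^jh\in I\text{ for some }j\}$ is $\Gamma$-stable, so it meets $A$ nontrivially. Hence $I\cap A\neq0$, and $H$ is prime. For left windings use $H^{op,cop}$.
\end{proof}

\begin{lemma}\label{gl}
Let $O=k[x]$ or $k[x^{\pm1}]$, and let $M$ be an $O$-module coalgebra which is free of rank one. Then any generator $s$ with $\epsilon(s)=1$ is group-like.
\end{lemma}
\begin{proof}
Write $\D(s)=J\cdot s\ot s$, so that $\delta J=1$. Comparing highest and lowest powers of $x_1$ shows that $J$ does not involve $x_1$. So $J=J(e,x_2)=1$.
\end{proof}

\subsection{Known examples}
$\bullet$ The algebras $O=k[G]$, with $G$ a form of $\Ga$ or $\Gm$, lie in $\cH$. The forms of $\Ga$ are listed in \cite{Ru} and are trivial over a perfect field. If $p\ne2$, the algebra $k\mathbb D$ of the infinite dihedral group lies in $\cH$.

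$\bullet$ Let $q\in k^\times$ have finite order $m$. Let $\chi\in O$ be group-like, and let $f\in O$ have a simple zero at $e$, with $\D f=f\ot1+\chi\ot f$. The Hopf algebra $B(q,f)$ is generated by a central copy of $O$ and by $y,g$, with
$$yg=qgy,\quad y^m=f,\quad g^m=\chi,\quad \D g=g\ot g,\quad\D y=y\ot1+g\ot y.$$
It has the $O$-basis $y^ig^j$, $0\le i,j<m$. All zeros of $f$ are simple, so $O[y]$ is smooth. For $f=x$ this is a Taft algebra, and for $f=1-x^\omega$ a generalized Liu algebra. Put $Y_1=y\ot1$, $Y_2=g\ot y$ and $W=Y_2Y_1^{-1}$. Then
\begin{equation}\label{W}
\D y=(1+W)Y_1,\qquad Y_1W=qWY_1,\qquad W^m=(-1)^{m-1}\chi f^{-1}\ot f.
\end{equation}

$\bullet$ Let $m\ge2$, let $(m+1)d$ be even, and let $\xi\in\mathbb C$ have order $2m$. The Hopf algebra $D(m,d,\xi)$ of \cite[Subsections 4.1--4.3]{WLD} is free over $\mathbb C[x^{\pm1}]$ on elements $y'^ig'^j$ and $g'^ju_i$, $0\le i,j<m$. The elements $x,y',g'$ generate a copy of $B(\xi^{-2},1-x^{md})$, and
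$$y'g'=\xi^2g'y',\qquad xu_i=u_ix^{-1},\qquad y'u_i=\xi x^du_iy'.$$
There is a character whose left winding fixes $x,y'$ and multiplies $g',u_i$ by $\xi^{-2},\xi^{-1}$. All structure constants lie in $\Z[1/m,\xi]$. So $D(m,d,\xi)$ is defined over any field with an element $\xi$ of order $2m$. If $p\nmid d$ it lies in $\cH$, by Lemma \ref{rec} for the inverse character, with $A=k[x^{\pm1},y']$ and $a=(1+x^{-d})y'$.

\section{Some cocycle equations}

In this section $k=\bar k$, and $P>1$ is a power of $p$. Let $R$ be the local ring $k[\lambda]/(\lambda^P-1)$. A $\Z/P$-grading is encoded by the homomorphism $\theta(z)=\sum\lambda^iz_i$. For $J\ne0$ in a graded field put $[J]=\theta(J)/J$. This is multiplicative in $J$, and equals $1$ exactly when $\deg J=0$. The element $c=[J]$ satisfies
\begin{equation}\label{coc}
c_{\lambda\lambda'}=\theta_{\lambda'}(c_\lambda)\,c_{\lambda'}.
\end{equation}
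Conversely, let a unit $c=\sum c_i\lambda^i$ satisfy \eqref{coc}. Then $\theta(c_i)c=\lambda^ic_i$. So $c=[U^i/c_i]$ whenever $c_i\ne0$ and $U\ne0$ has degree one.

Let $N\subset k$ be a finite subgroup, and let $\varphi$ be the additive polynomial with zero set $N$ and $\varphi'=1$. Then $k[x]$ is free over $k[x^P]$ on $1,\varphi,\dots,\varphi^{P-1}$. Grade it by $\deg x^P=0$ and $\deg\varphi=1$, and give $k(x_1,\dots,x_j)$ the total grading. The derivation which multiplies degree $i$ by $i$ is $\cD=\sum_r\varphi(x_r)\,\partial/\partial x_r$.

Call $J$ \emph{integral} if $[J]\in k[x_1,\dots,x_j]\ot R$. The points $s\in N^j$ are fixed by $\theta$. So \eqref{coc} gives $[J](s)=\lambda^{\sigma_J(s)}$ for a function $\sigma_J:N^j\to\Z/P$.

\begin{lemma}\label{inj}
If $J$ is integral and $\sigma_J=0$, then $\deg J=0$.
\end{lemma}
\begin{proof}
Suppose that all degrees occurring in $J$ are divisible by $p^i<P$. On the field of such elements let $\cD_i$ multiply degree $p^id$ by $d$, and put $w=\cD_iJ/J$. It suffices to show $w=0$. The expansion $[J]=1+(\lambda^{p^i}-1)w+\cdots$ shows that $w$ is a polynomial vanishing on $N^j$. Jacobson's formula for the $p$th power of the operator $\cD_i+w=J^{-1}\cD_iJ$ gives
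\begin{equation}\label{jac}
w^p=w-\cD_i^{p-1}w=\pr(w),
\end{equation}
where $\pr$ keeps the components of degree divisible by $p^{i+1}$.

Let $\rho_l$ keep the components whose degree in \emph{each} variable is divisible by $p^l$. It takes values in the $p^l$th powers, preserves values on $N^j$, and commutes with $\pr$. Also $\rho_{l+1}(z^p)=\rho_l(z)^p$ if $p^l<P$. Hence $\rho_l(w)^p=\pr\rho_{l+1}(w)$ for $l\le i$, and it is enough to prove $\rho_i(w)=0$.

Write $\rho_i(w)=v^{p^i}$. The case $l=i$ gives
$$v^p=\rho_1(v)=\prod_r\big(1-(\varphi(x_r)\partial/\partial x_r)^{p-1}\big)v.$$
So $p\deg_{x_r}v\le\deg_{x_r}v+(p-1)(|N|-1)$. Thus $v$ has degree less than $|N|$ in each variable. It vanishes on $N^j$, so $v=0$.
\end{proof}

\begin{definition}
Let $\widetilde N$ be a central extension of $N$ by $\Z/P$. For $s\in N$, let $\nu(s)\in\mathbb F_p$ be the residue of the $p$th power of a lift of $s$. The extension is \emph{admissible} if $\sum_{0\ne s\in N}\nu(s)/s=0$ in $k$.
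\end{definition}

By Lagrange's formula, this says that the polynomial of degree $<|N|$ interpolating $\nu$ has no linear term. We identify $\ell\in\Hom(N,\mathbb F_p)$ with its interpolating polynomial. For $\ell\ne0$ it is additive and separable of degree $|N|/p$, and $\ell^p-\ell=-\ell'(0)\varphi$. If $P\ne2$, then $\nu$ is additive, so admissibility means $\nu=0$. If $P=2$, then $\nu$ is a quadratic form which determines the extension.

\begin{lemma}\label{adm}
Every function $N\to\Z/P$ is $\sigma_j$ for an integral $j$. For integral $J(x_1,x_2)$, we have $\deg\delta J=0$ if and only if $\sigma_J$ is a $2$-cocycle. The classes of these cocycles are exactly the admissible ones.
\end{lemma}
\begin{proof}
Suppose that a homogeneous polynomial of degree one is a product of pairwise comaximal factors. Since $\theta$ is the identity modulo nilpotents, each factor is integral, and its $\sigma$ is the indicator function of its zeros. Applied to $\varphi$, this proves the first claim. The second follows from Lemma \ref{inj} and $\sigma_{\delta J}=\delta\sigma_J$.

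Let $\sigma_J$ be a cocycle. After multiplying $J$ by a power of $\varphi(x_1)$, we have $\sigma_J(0,0)=0$. Then $c=\cD J/J$ is a polynomial $2$-cocycle with $c(x,0)=c(0,x)=0$, and $c\equiv\sigma_J\pmod p$ on $N^2$. By \eqref{jac}, its total degree is less than $|N|$. So $\sum_{i=1}^{p-1}c(ix,x)$ is the interpolating polynomial of $\nu$. It has no linear term, and the class is admissible.

For the converse, first let $P\ne2$. Apply the first paragraph to $\Lambda^p-\Lambda$, where $\Lambda=\ell(x_1)+\tilde\ell(x_2)$. It shows that every function of $\Lambda$ is some $\sigma_J$. Now $(P/p)\ell(x_1)\tilde\ell(x_2)$ is a combination of such functions. For odd $p$ use $2uv=(u+v)^2-u^2-v^2$. For $4\mid P$ use $2uv=u+v-((u+v)\bmod2)$, where $u,v\in\{0,1\}$. So all biadditive maps occur. An admissible class differs from a biadditive one by an abelian extension with $\nu=0$, and such an extension splits.

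Finally let $P=2$. Represent the class by $c=\sum_r\ell_r(x_1)\tilde\ell_r(x_2)$. The polynomial $c(x,x)$ has no linear term, so admissibility says that its coefficient of $x^{|N|}$ vanishes. By $\ell^2+\ell=\ell'(0)\varphi$, the square of this coefficient is a nonzero multiple of $\kappa=\sum_r\ell_r'(0)\tilde\ell_r'(0)$. As $\cD\ell=\ell^2+\ell$, we get $c^2+\cD c+c=\kappa\varphi(x_1)\varphi(x_2)=0$. So $J=1+c$ satisfies $\cD J/J=c$.
\end{proof}

For $P\neq2$, the proof shows that the commutator identifies admissible classes with alternating forms $N\times N\to\mathbb F_p$.

\section{New examples}

If $X$ is $\Z/n$-graded, $X\#k^{\Z/n}$ is obtained by adjoining orthogonal idempotents $e_i$ with sum $1$, subject to $ze_i=e_{i-\deg z}z$.

\subsection{Abelian extensions}\label{sab}
Let $G$ be a form of $\Ga$. Suppose that $O=k[G]$ is a $\Z/t$-graded Hopf algebra, with $O^+/(O^+)^2$ in degree one.

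\begin{definition}
An \emph{abelian extension of $O$ of degree $t$} is a Hopf algebra $E\supseteq O$ with a character $\varpi$ of order $t$, such that $\Xi^l_\varpi=\Xi^r_\varpi=:\Xi$, $E^\Xi=O$, and $O_i$ implements $\Xi^i$. An \emph{equivalence} is an isomorphism fixing $O$ and $\varpi$.
\end{definition}

These are the extensions $O\to E\to k^{\Z/t}$ with prescribed action and trivial coaction, not assumed cleft; compare \cite{Ma}. The split one is $E_0=O\#k^{\Z/t}$, with $\D e_l=\sum_ie_i\ot e_{l-i}$. We need two further kinds.

$\bullet$ Let $t=p$, and let $\cD$ multiply degree $i$ by $i$. Take a normalized additive $2$-cocycle $c\in O\ot O$, and $\beta\in O_0^+$ with
$$\D\beta-\beta\ot1-1\ot\beta=c^p+\cD^{p-1}c-c.$$
By Jacobson's formula and Lemma \ref{anti}, we get an abelian extension
\begin{equation}\label{cb}
E(c,\beta)=O[h;\cD]/(h^p-h-\beta),\qquad\D h=h\ot1+1\ot h+c,\qquad\varpi(h)=-1.
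\end{equation}

$\bullet$ In the setting of Section 3, let $t=P$, and let $J$ be integral with $\sigma_J$ a normalized cocycle. Put $\be=\sum\lambda^ie_i\in E_0\ot R$, so that $z\be=\be\theta(z)$. The map $\Ad(J)\D$ sends $\be$ to $(\be\ot\be)[J]$, so it maps $E_0$ into $E_0\ot E_0$. It is coassociative since $\deg\delta J=0$. It is counital since $[\delta J]=1$ forces $[J](0,x)=[J](x,0)=1$. By Lemma \ref{anti} we get an abelian extension $E_J$. Its characters are $x\mapsto s$, $\be\mapsto\lambda^i$, with $s\in N$. They form the extension of $N$ by $\Z/P$ with cocycle $\sigma_J$.

\subsection{The algebras $T$ and $T^\sharp$}
Let $q\in k^\times$ have order $m>1$, and let $f\in O$ be primitive with a simple zero at $e$.

$\bullet$ Let $E$ be an abelian extension of degree $t$, and suppose $f\in O_1$. Put $n=mt$ and
$$C=\{c:\Z/n\to E\mid c(i+m)=\Xi(c(i))\}\subseteq E\ot k^{\Z/n}.$$
This is a Hopf subalgebra. It contains $O$ and the central group-like element $g(i)=q^i$. Both windings of the character $\pi(c)=\epsilon(c(1))$ are the shift by one. Define
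$$T(E,q,f)=C[y;\Xi^r_\pi]/(y^m-f),\qquad\D y=y\ot1+g\ot y.$$
Both $y^m$ and $f$ implement $(\Xi^r_\pi)^m$, and both are primitive. So this is a Hopf algebra, free of rank $m$ over $C$.

$\bullet$ Let $p=2$ and $b\in k^\times$. Grade $O$ by $\Z/2$ using the derivation $\cD=(f+bf^2)\,d/df$. Extend $\cD$ to $B(q,f)$ by $\cD g=0$ and $\cD y=(1+bf)y$. Then $\cD^2=\cD$. For $E=E(c,\beta)$ define
$$T^\sharp(E,q,f,b)=B(q,f)[h;\cD]/(h^2+h+\beta),\qquad\D h=h\ot1+1\ot h+c+b\zeta,$$
where $f_1=f\ot1$, $f_2=1\ot f$ and, using $q$-factorials,
$$\zeta=\sum_{l=1}^{m-1}\frac{f_1W^l}{1+q^l}=\frac1{1+q}\sum_{l=1}^{m-1}\frac{(m-1)!_q}{(l)!_q(m-l)!_q}\,Y_2^lY_1^{m-l}.$$

We check that this is a bialgebra. The element $\zeta$ commutes with $\D O$ and $\D g$. By \eqref{W},
$$[\zeta,\D y]=f_1(W+W^m)Y_1=f_1Y_2+f_2Y_1.$$
This gives $[\D h,\D y]=\D(\cD y)$. Split $\zeta=\zeta_0+\zeta_1$ according to the parity of $l$. Then $\zeta^2=f_1\zeta_0+f_2\zeta_1$, and $\cD\zeta=\zeta+b(f_1\zeta_0+f_2\zeta_1)$. Hence $(\D h)^2+\D h=\D\beta$. Finally put $Y_3=g\ot g\ot y$. By the $q$-binomial formula, $\zeta\ot1+(\D\ot1)\zeta$ and $1\ot\zeta+(1\ot\D)\zeta$ both equal
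$$\frac1{1+q}\sum_{i+j+l=m,\ i,j,l<m}\frac{(m-1)!_q}{(i)!_q(j)!_q(l)!_q}\,Y_3^lY_2^jY_1^i.$$
So $\D$ is coassociative. Lemma \ref{anti} supplies the antipode.

\subsection{The algebras $B^\pm$}
Write $n=mP\ge2$, where $p\nmid m$ and $P$ is a power of $p$ (with $P=1$ if $p=0$). Let $q\in k^\times$ have order $m$, and let $\omega\geq1$ with $p\nmid\omega$. Both constructions use
\begin{equation}\label{idem}
\D e_l=\sum_ie_i\ot\eta^{-i}e_{l-i}\eta^i,
\end{equation}
where $\eta$ is group-like and the order of $\Ad(\eta)$ divides the number of idempotents. The right sides are orthogonal idempotents with sum $1$. Both iterated coproducts of $e_l$ equal $\sum_{i,j}e_i\ot\eta^{-i}e_j\eta^i\ot\eta^{-i-j}e_{l-i-j}\eta^{i+j}$. In both cases Lemma \ref{anti} gives the antipode.

$\bullet$ Grade $A=k[z^{\pm1},y]/(y^n+z^\omega-1)$ by $\Z/n$, with $\deg z=0$ and $\deg y=1$. Put
$$B^+(n,\omega,q)=A\#k^{\Z/n},\qquad g_0=\sum q^ie_i,\qquad g=(1-y)g_0.$$
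Then $yg=qgy$, $g^m=1-y^m$ and $g^n=z^\omega$. Let $z$ be group-like, let $\D y=y\ot1+g\ot y$, and take $\eta=g$ in \eqref{idem}. The relation $y^n=1-z^\omega$ is preserved. Now
$$\D y=g_0\ot y+(y\ot1)(1-g_0\ot y),\qquad(1-q^iy)g^{-i}=g^{1-i}g_0^{-1}.$$
By the second formula, each of the two summands $Y$ of the first satisfies $Y\D(e_l)=\D(e_{l-1})Y$. So $\D$ is an algebra map. Since $\D g_0=(1-g_0\ot y)^{-1}(g_0\ot g)$, the element $g$ is indeed group-like. The elements $z$ and $g^m$ generate an infinite cyclic group $\langle x\rangle$, with $z=x^P$ and $g^m=x^\omega$. We put $O=k[x^{\pm1}]$.

$\bullet$ Let $m,P>1$ and $B=B(q,1-x^\omega)$. Put $\eta=x^{-\omega}$ and $U=1-\eta$. Grade $O$ by $\Z/P$, with $\deg x^P=0$ and $\deg U=1$. The quotient ring of $B$ is a symbol algebra over $k(x)$ with generators $y^P,g^P$, whose $m$th powers have degree zero. So the grading extends with $\deg y^P=\deg g^P=0$. Choose $j\equiv0\pmod m$ with $j\equiv1\pmod P$. Then $B$ is generated by $O$ and the homogeneous elements $g^{1-j}$ and $g^{-j}y=y^{1-j}(-U)^{j/m}$, so $B$ is graded. Put
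$$B^-(n,\omega,q)=B\#k^{\Z/P},$$
with the coproduct of $B$ and \eqref{idem}.

Say that $Y$ has degree $i$ if $Y\D(e_l)=\D(e_{l-i})Y$. Then $1\ot U$ and $U\ot\eta$ have degree one, hence so does their sum $\D U$. The elements $\D x^P$, $\D g^P$, $Y_1^P$, $Y_2^P$ have degree zero. So does $W^m=\pm(U\ot\eta)^{-1}(1\ot U)$, hence so do $W$ and $\D y^P$. Thus $\D$ is an algebra map.

\subsection{Properties}
\begin{proposition}\label{ex}
The Hopf algebras $E$, $T$, $T^\sharp$, $B^+$, $B^-$ belong to $\cH$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{rec}. For $E$ use $\varpi$ and an element of $O_1$. Otherwise $A=O[y]$, the character $\pi$ agrees with $\epsilon$ on $A$, and $\pi(g)=q$. For $T$ use the given $\pi$ and $a=y$. For $T^\sharp$ use $\pi(h)=1$ and $a=(1+bf)y$. For $B^+$ use $\pi(e_1)=1$ and $a=y$. For $B^-$ use $\pi(e_{j/m})=1$ and $a=g^{-j}y$.
\end{proof}

\section{The Hopf subalgebra $\tH$}

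From now on $H\in\cH$ has center $Z$ and PI-degree $n$. Let $K=\Frac Z$ and $Q=H\ot_ZK$. Until Lemma \ref{rat} we assume $k=\bar k$, so $Q\cong M_n(K)$ by Tsen's theorem.

\begin{lemma}\label{basic}
The simple modules killed by $Z^+$ form a cyclic group $\Gamma$ of $n$ characters, generated by the character of $\Ext^1_H(k,H)$. The invariants $A$ of the right windings form a commutative domain containing $Z$, smooth at $\epsilon$. For a unique generator $\pi$ of $\Gamma$, some local parameter $u\in A$ at $\epsilon$ implements $\Xi^r_\pi$. Moreover $A=\bigoplus_{i\in\Z/n}A_i$, where $A_i=A\cap Ku^i$.
\end{lemma}
\begin{proof}
The completion $\widehat H$ at $Z^+$ is a hereditary order in a matrix algebra. By \cite[Theorem 39.14]{Re}, its radical $\mathfrak a$ is invertible, its Ext-quiver is an oriented cycle, and the dimensions of its simple modules add up to $n$. Since $\Ext^1_H(k,V)=\Ext_H^1(k,H)\ot_HV$, the successor of $k$ is the stated character. Tensoring with it is an autoequivalence, so all these simple modules are its powers. This proves the first claim.

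Each $\mathfrak a^i/\mathfrak a^{i+1}$ is an equivariant invertible $k^\Gamma$-bimodule. So it is a free $k\Gamma$-module of rank one, generated on either side by its invariant line. Invariants therefore lift, and $\widehat H^\Gamma$ is a power series ring in an invariant generator of $\mathfrak a$. Hence $A$ is a commutative domain. As $H$ is finite over $Z^\Gamma$, we have $L:=\Frac A=Q^\Gamma$ and $\dim_LQ=n$. So the simple $Q$-module is one-dimensional over $L$. Thus $K\subseteq L$ and $Z\subseteq A$, and the completion of $A$ at $\epsilon$ is $\widehat H^\Gamma$.

Take any generator $\pi$. By Skolem--Noether, some $u\in Q^\times$ implements $\Xi^r_\pi$. Its centralizer is $L$, so $L=K(u)=\bigoplus_{0\le i<n}Ku^i$. For $a\in Ku^i$ we have
\begin{equation}\label{adj}
\textstyle\sum S(h_1)ah_2=\pi^i(h)a.
\end{equation}
So the components of an element of $A$ lie in $H$, and $A$ is graded. The ideal $A^+$ is graded too. Since all degrees occur, the degree of a homogeneous local parameter generates $\Z/n$. Exactly one choice of $\pi$ makes it $1$.
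\end{proof}

Write $\Xi^l,\Xi^r$ for the windings of this $\pi$. By \eqref{wind}, $v=S(u)$ implements $\Xi^l$. The invariants of $\Xi^l$ are $S(A)$, with fraction field $K(v)$. As the windings commute, $\Xi^l(u)=qu$ with $q\in K$, and $q^n=1$. So $q\in k$, and $\Xi^r(v)=q^{-1}v$. Let $m$ be the order of $q$, so that $p\nmid m$. Put
$$t=n/m,\qquad U=u^m,\qquad V=v^m,\qquad O=A\cap S(A),\qquad F=\Frac O=K(U)=K(V).$$
The ring $O$ is $\Z/t$-graded by $O_i=A_{mi}$, and $U$ is a local parameter of $O$ at $\epsilon$.

Define $\tH$ to be the centralizer of $O$ in $H$. It is the fixed ring of $(\Xi^r)^m$, and also of $(\Xi^l)^m$. By \eqref{wind} it is a Hopf subalgebra. Its quotient ring $\tQ$ has center $F$, and
$$\tQ=\bigoplus_{i,j\in\Z/m}\tQ_{ij},\qquad\tQ_{ij}=Fu^iv^{-j}.$$
Here $\Xi^l,\Xi^r$ act on $\tQ_{ij}$ by $q^i,q^j$. Put $\tH_{ij}=H\cap\tQ_{ij}$. Then $\D\tH_{ij}\subseteq\sum_l\tH_{il}\ot\tH_{lj}$. Also $\epsilon(\tH_{ij})\neq0$ exactly when $i=j$, since $\pi$ has order $m$ on $\tH$.

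In Lemma \ref{rec}, the powers of $\pi$ agree on the center and $H$ embeds in $M_n(\Frac A)$. So they form the group $\Gamma$. It follows that the symbols $n,m,t,q,O$ in Section 4 have their present meaning.

Let $Q^{(j)},\tQ^{(j)},F^{(j)}$ be the quotient rings of $H^{\ot j},\tH^{\ot j},O^{\ot j}$. Since $\D Z$ lies in the commutative domain $S(A)\ot A$, the map $\D$ extends to $Q\to Q^{(2)}$.

\begin{lemma}\label{rig}
$\D\tH_{ii}\subseteq\tH_{ii}\ot\tH_{ii}$. An element of $\tQ^{(2)}$ which commutes with $\D u$, and is fixed by $\Xi^l\ot1$, $\Xi^r\ot(\Xi^l)^{-1}$ and $1\ot\Xi^r$, lies in $F^{(2)}$.
\end{lemma}
\begin{proof}
For $a\in\tQ_{ij}$ and $a'\in\tQ_{i'j'}$ we have $aa'=q^{ij'-ji'}a'a$. As $\D u\in\sum_s\tH_{1s}\ot\tH_{s0}$, it follows that $\Ad(\D u)$ acts on $\tQ_{il}\ot\tQ_{li}$ by $q^l$. It acts on $\D\tH_{ii}$ by $q^i$, which gives the first claim. The case $i=0$ gives the second.
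\end{proof}

So $O=\tH_{00}$ is a commutative Hopf domain. Thus $O=k[G]$ is $k[x]$ or $k[x^{\pm1}]$, and we call $H$ \emph{primitive} or \emph{group-like} accordingly. If $m=1$, then $\tH=O$.

\begin{proposition}\label{tilde}
If $m>1$, then $\tH=B(q,f)$ for some $f$, and $A=O[y]$.
\end{proposition}
\begin{proof}
Each $\tH_{ij}$ is free of rank one over $O$. By Lemmas \ref{rig} and \ref{gl}, $\tH_{11}=Og$ with $g$ group-like. So $\tH=\bigoplus_jAg^j$. Let $y$ generate $\tH_{10}$. It is a local parameter of $A$, because $u\in Oy$ and $\epsilon(y)=0$. Also $yg=qgy$. Write $\D y=\sum_ly_l$ with $y_l\in\tH_{1l}\ot\tH_{l0}$.

Filter $\tH$ by the powers of the Hopf ideal $\bigoplus_jA^+g^j$. In the associated graded ring $\D y=y\ot1+g\ot y$. So for $2\le l<m$, the component of $\D(y^l)$ in $\tH_{l1}\ot\tH_{10}$ has leading term $(l)_q\,gy^{l-1}\ot y\ne0$. Therefore the component $\tH_{l0}\to\tH_{l1}\ot\tH_{10}$ of $\D$ is injective. But $(\D\ot1)\D y$ has no component in $\tH_{1l}\ot\tH_{l1}\ot\tH_{10}$. By coassociativity, $y_l=0$.

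Thus $\D y=\alpha(y\ot1)+\beta(g\ot y)$ with $\alpha,\beta\in O\ot O$. Coassociativity gives $\alpha(x_1x_2,x_3)\alpha(x_1,x_2)=\alpha(x_1,x_2x_3)$. As in Lemma \ref{gl}, $\alpha$ does not involve $x_1$, so $\alpha=1\ot\chi_1$ with $\chi_1$ group-like. Similarly $\beta=\chi_2\ot1$. Replacing $y,g$ by $y/\chi_1$, $g\chi_2/\chi_1$, we get $\alpha=\beta=1$.

Now $f=y^m\in O$ has a simple zero at $e$, and $\D f=f\ot1+g^m\ot f$. So $O[y]$ is smooth, and it equals its finite birational extension $A$.
\end{proof}

In the group-like case we can arrange $g^m=x^\omega$ and $f=1-x^\omega$, with $\omega\ge1$ and $p\nmid\omega$.

\section{From $\tH$ to $H$}

Let $\D^{(j)}:H\to H^{\ot j}$ be the iterated coproduct. An element $z\in Q^{(j)}$ has \emph{weight} $i$ if $z\D^{(j)}(h)=\D^{(j)}((\Xi^r)^ih)z$ for all $h$. As in \eqref{adj}, the weight spaces are independent. By \eqref{wind}:
\begin{itemize}
\item $1\ot\cdots\ot1\ot\D^{(r)}(a)$ has weight $i$ for $a\in A_i$;
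\item $u\ot v^{-1}$ has weight $0$;
\item if $z$ has weight $0$, so does $z\ot1$.
\end{itemize}
In particular $F^{(j)}$ is $\Z/t$-graded, with \emph{degree} $i$ meaning weight $mi$. Write $t=t'P$, where $P$ is the $p$-part of $t$.

\begin{proposition}\label{grad}
If $t>1$, one of the following holds.
\begin{enumerate}
\item[(a)] $O=k[x]$ is a graded Hopf algebra, and $O_1$ contains a separable additive polynomial $\varphi$.
\item[(b)] $O=k[x^{\pm1}]$, $t=P$, and $O_1$ contains $\varphi=1-x^r$ for some $r$ prime to $p$.
\item[(c)] $O=k[x^{\pm1}]$, $t=2\ne p$, and $Z=k[x+x^{-1}]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The grading modulo $t'$ is a faithful action of $\mu_{t'}(k)$ on the curve $G$, fixing $e$. So it is by scalars on $k[x]$, or by $x\mapsto x^{\pm1}$ on $k[x^{\pm1}]$. This settles $P=1$. Let $P>1$, and take degrees modulo $P$. The subfield of degree zero is then $F^P$.

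Let $\cD$ multiply degree $i$ by $i$. On $O$ write $\cD=\varphi\partial$, with $\partial$ an invariant derivation. Since $\cD U=U$, the function $\varphi$ has a simple zero at $e$. Since $U\ot V^{-1}$ has degree zero, on $F^{(2)}$ we have
\begin{equation}\label{DD}
\cD=\cD\ot\psi+1\ot\cD,\qquad\psi=\cD V/V.
\end{equation}
Applying this to $\D x$ gives $\D\varphi=\varphi\ot\psi+1\ot\varphi$. So $\psi$ is group-like, and $\varphi$ is a separable additive polynomial or a multiple of some $1-x^r$ with $p\nmid r$. Let $N$ be its group of zeros.

For $s\in G$ put $o(s)=\ord_sU\bmod P$. Then $\ord_sV\equiv o(s^{-1})$. If $s\notin N$, some homogeneous element of $O$ of degree prime to $p$ is nonzero at $s$, so $o(s)=0$. If $s\in N$, then $\partial U/U=1/\varphi$ has a simple pole at $s$, so $o(s)$ is a unit.

The elements $U^j\ot U^iV^{-j}$ have degree $i$, and form a basis of $F^{(2)}$ over the field generated by $F^P\ot F^P$. So for $a\in O$ of degree one,
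\begin{equation}\label{exp}
\D a\in\bigoplus_{j\in\Z/P}(O\cap F^PU^j)\ot(O\cap F^PUV^{-j}).
\end{equation}
Take $a=U$ and evaluate the second factor at $s\in N$. Only $j=o(s)/o(s^{-1})$ contributes. So the translate $U(xs)$ has degree $j$, and its order at $e$ gives $o(s)=j$. Hence $o=1$ on $N$. It follows that $\varphi$ times a unit of $O$ has degree one.

If $O=k[x]$, then $\varphi$ has degree one. As $\mu_{t'}$ commutes with $\cD$, it also has degree one modulo $t'$. The homogeneous primitive elements $\varphi$ and $x^P$ generate $O$, which gives (a).

If $O=k[x^{\pm1}]$, some $a=x^i-x^{i+r}$ has degree one. The second factors in \eqref{exp} are linearly independent, so the span of $x^i,x^{i+r}$ is graded. It is not killed by $\epsilon$, so it meets $k[x^{\pm P}]$ nontrivially. Thus $P$ divides $i$ or $i+r$, and one of $1-x^{\pm r}$ has degree one. If $t'=2$, both would. Then $x^r$ would have degree zero, which is false. This gives (b).
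\end{proof}

\begin{proposition}\label{mob}
If $m,t>1$, then $f/(1-bf)$ has degree one for a unique $b\in k$.
\end{proposition}
\begin{proof}
With $Y_1,Y_2$ as before and $Y_3=g\ot g\ot y$, we have the Ptolemy identity
$$(Y_1+Y_2)Y_2^{-1}(Y_2+Y_3)=(Y_1+Y_2+Y_3)+Y_1Y_2^{-1}Y_3$$
in $\tQ^{(3)}$. Write $u=\alpha y$ with $\alpha\in F$. Up to factors in $F^{(3)}$, the three terms are
$$t_1=(\D u\ot1)(1\ot u^{-1}\ot1)(1\ot\D u),\qquad t_2=\D^{(3)}u,\qquad t_3=u\ot v^{-1}\ot u.$$
All three have weight one. The identity reads $t_1=\kappa t_2+\kappa't_3$, with $\kappa'\in F^{(3)}$ and
$$\kappa=\frac{\alpha(x_1x_2)\alpha(x_2x_3)}{\alpha(x_2)\alpha(x_1x_2x_3)}.$$
As $m>1$, the elements $t_2,t_3$ are independent over $F^{(3)}$. So $\kappa$ has degree zero. The same expression with $U$ in place of $\alpha$ has degree zero, and $\alpha^m=U/f$. So the following element has degree zero:
$$\frac{f(x_2)f(x_1x_2x_3)}{f(x_1x_2)f(x_2x_3)}=\frac{\phi(z_1)-\phi(z_2)}{\phi(z_1)-\phi(z_3)}.$$
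Here $\phi=1/f$, and $z_1=x_3$, $z_2=x_2x_3$, $z_3=x_1x_2x_3$. The equality follows from the formula for $\D f$.

For $a\in F$ of degree $i$, each $a(z_r)$ has degree $i$. So every nonconstant homogeneous component of $\phi$ gives the same ratio as $\phi$. Specializing $z_1,z_3$, we see that such a component is an affine function of $\phi$. Hence $\phi-b$ is homogeneous for some $b\in k$. It has a simple pole at $e$, so its degree is $-1$, and $b$ is unique.
\end{proof}

\begin{corollary}\label{five}
If $m,t>1$, exactly one of the following holds.
\begin{enumerate}
\item[$(T)$] $H$ is primitive and $f\in O_1$.
\item[$(T^\sharp)$] $H$ is primitive, $p=t=2$, and $\cD f=f+bf^2$ with $b\ne0$.
\item[$(B^+)$] $H$ is group-like, $t=P$ and $1-x^\omega\in O_1$.
\item[$(B^-)$] $H$ is group-like, $t=P$ and $1-x^{-\omega}\in O_1$.
\item[$(D)$] $H$ is group-like and $t=2\ne p$.
\end{enumerate}
\end{corollary}
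\begin{proof}
In cases (a) and (b) of Proposition \ref{grad}, the orders of $f/(1-bf)$ and $\varphi$ agree modulo $P$ at each point.

In case (a) suppose $b\ne0$. The zeros of $f$ are stable under $\zeta\in\mu_{t'}$, so $f(\zeta x)=\zeta f(x)$. Homogeneity of $1/f-b$ then forces $t'=1$. A simple pole of $f/(1-bf)$ forces $-1\equiv0$ or $1\pmod P$, so $P=2$. This is $(T^\sharp)$.

In case (b), the values $b=0,1$ give $(B^\pm)$. For any other $b$, the function $f/(1-bf)$ has $\omega$ simple zeros and $\omega$ simple poles on $G$. Again $P=2$, and $1-x^r$ has $2\omega$ zeros. This contradicts $p\nmid r$.
\end{proof}

\begin{proposition}\label{comp}
Let $t=P>1$. Suppose that $H,H'\in\cH$ have the same $\tH$ and the same grading of $O$.
\begin{enumerate}
\item Both can be identified with one algebra $\tH\#k^{\Z/P}$, so that $\D'=\Ad(J)\D$. Here $J\in F^{(2)}$, $[J]\in O\ot O\ot R$ and $\deg\delta J=0$.
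\item The isomorphisms $H\to H'$ fixing $\tH$ are the maps $\Ad(j)$, where $j\in F^\times$, $[j]\in O\ot R$ and $\deg(J/\delta j)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\gamma=(\Xi^r)^m$ and $\Gamma'=\langle\pi^P\rangle$. Let $C$ be the fixed ring of the left and right windings by $\Gamma'$. Then $H^\gamma=\tH$ and $C^\gamma=O$. Averaging an element of trace one gives $c\in C$ with $(\gamma-1)^{P-1}c=1$. Put $c_r=(\gamma-1)^{P-1-r}c$ for $0\le r<P$. The matrix $((\gamma-1)^ic_r)$ is unitriangular. So the $c_r$ are a basis of $C$ over $O$, and of $H$ over $\tH$.

Since $U$ implements $\gamma$, a nonzero ideal of $C\ot_ZK$ is $\gamma$-stable, and so contains a nonzero invariant. Thus $C\ot_ZK$ is simple, and $F$ is a self-centralizing subfield. By Tsen's theorem its simple module has dimension one over $F$. A $C$-lattice in it has the form $M=Ow$. The map
$$C\to M^{\oplus P},\qquad z\mapsto(\gamma^i(z)w)_i$$
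is bijective, again by unitriangularity. So $C$ is a direct sum of $P$ left ideals permuted cyclically by $\gamma$. We get orthogonal idempotents $e_i\in C$ with sum $1$, $\gamma e_i=e_{i-1}$ and $\epsilon(e_0)=1$. As $e_0$ has trace one, they are a basis of $H$ over $\tH$.

Put $\be=\sum\lambda^ie_i$, so $\gamma\be=\lambda\be$. Then $\theta=\Ad(\be^{-1})$ maps $\tH$ into $\tH\ot R$, preserves the bigrading, and is the given grading on $O$. It multiplies $y$ and $g$ by the unique $m$th roots of $[f]$ and $[g^m]$ that are congruent to $1$ modulo nilpotents. So $\theta$ depends only on the given data. This identifies $H$ with $H'$, compatibly with $\Xi^r$ and with the windings by $\Gamma'$.

Consider $c=\D(\be)^{-1}\D'(\be)$. It commutes with $\D\tH$. It is fixed by $1\ot\Xi^r$, so it commutes with $1\ot O$, hence with $O\ot O$. So $c\in\tH\ot\tH\ot R$. Lemma \ref{rig}, applied using the windings by $\Gamma'$, gives $c\in O\ot O\ot R$. It satisfies \eqref{coc}, so $c=[J]$ and $\D'=\Ad(J)\D$. Coassociativity says $\deg\delta J=0$.

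An isomorphism as in (2) respects $\pi$. So it sends $\be$ to $\be c$, with $c$ in the center $O\ot R$ of $\tH\ot R$. As before $c=[j]$, so the map is $\Ad(j)$. Such a map respects the coproducts exactly when $\Ad(\delta j)\D=\Ad(J)\D$.
\end{proof}

We now return to an arbitrary field.

\begin{lemma}\label{rat}
For $H\in\cH$, the data $\pi,q,A,O,\tH,b$ and the gradings of $H\ot\bar k$ are defined over $k$. If $m>1$, then $\tH=B(q,f)$ over $k$, with $g$ unique and $y$ unique up to $k^\times$.
\end{lemma}
\begin{proof}
$\Ext^1_H(k,H)$ commutes with base change, so $\pi$ is defined over $k$. The subalgebras and gradings are given by linear conditions, using \eqref{adj}. The number $q$ is the scalar by which $\Xi^l$ acts on $A_1$. The line $\bar ky$ consists of the $z\in\tH_{10}$ such that the component of $\D z$ in $\tH_{10}\ot O$ is $z\ot1$. So we may take $y\in H$, and $y$ determines $g$ and $f$. For this $f$, the number $b$ is the degree zero component of $1/f$.
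\end{proof}

\section{Primitive case}

\begin{proposition}\label{prim}
A primitive $H$ is an abelian extension $E$, or is isomorphic to some $T(E,q,f)$ or $T^\sharp(E,q,f,b)$. The extension $E$ is determined by $H$ up to equivalence.
\end{proposition}
\begin{proof}
If $t>1$, then $S(\varphi)=-\varphi$ in Proposition \ref{grad}(a), so $(\Xi^l)^m=(\Xi^r)^m$. This also holds if $t=1$. So for $m=1$, the algebra $H$ is an abelian extension.

Let $m>1$ and $f\in O_1$. Over $\bar k$ we have $(u/y)^m\in K$ with $p\nmid m$, so $u/y$ is homogeneous. Its order at $e$ is zero, so $y\in A_1$. We may therefore take $u=y$ and $v=-g^{-1}y$.

Let $C$ be the centralizer of $g$. For $c\in C$, the element $\D c$ commutes with $g\ot g$. It also commutes with the weight zero units
$$y\ot y^{-1}g\qquad\text{and}\qquad\D(y)(1\ot y^{-1})=(y\ot y^{-1}g+g\ot g)(1\ot g^{-1}).$$
So it commutes with $1\ot g$ and $g\ot1$. Thus $C$ is a Hopf subalgebra, on which $\Xi^l=\Xi^r$. Averaging over $\Ad(g)$, which has order $m$, shows that $C\to k^\Gamma$ is onto. So $C$ is $\Gamma$-Galois over $C\cap A=O$, and $H=A\ot_OC$.

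The $m$ primitive idempotents of $k\langle g\rangle$ are central in $C$, and $\Xi^r$ permutes them cyclically. Hence $E=C/(g-1)$ is an abelian extension with $\varpi=\pi^m$. The map $c\mapsto((\Xi^r)^ic\bmod(g-1))_i$ identifies $C$ with the algebra $C$ of Subsection 4.2. So $H=T(E,q,f)$.

By Corollary \ref{five}, only $(T^\sharp)$ remains. Choose $h\in H^+$ with $(\Xi^r)^mh=h+1$, fixed by both windings of $\pi^2$. It is unique modulo $O^+$, and $H=\tH\oplus\tH h$. The derivation $[h,-]$ preserves the bigrading of $\tH$ and equals $\cD$ on $O$. Since $y^m=f$ and $g^m=1$, it is the derivation of Subsection 4.2. So $\beta=h^2+h$ lies in $O_0^+$. The element
$$c=\D h+h\ot1+1\ot h+b\zeta$$
lies in $\tH\ot\tH$, and satisfies the hypotheses of Lemma \ref{rig} by the formula for $[\zeta,\D y]$. So $c\in O\ot O$. The other identities for $\zeta$ show that $(c,\beta)$ satisfies the conditions for \eqref{cb}. Changing $h$ replaces $E(c,\beta)$ by an equivalent extension.
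\end{proof}

It remains to describe the abelian extensions. If $k$ is perfect, then $O=k[x]$. For $P=1$ the grading is $\deg x=1$. For $P>1$, by Proposition \ref{grad}, the gradings correspond to additive polynomials $\varphi\in k[x]$ with $\varphi'=1$ and $\varphi(\zeta x)=\zeta\varphi(x)$ for $\zeta\in\mu_{t'}$. Let $N\subset\bar k$ be the group of zeros of $\varphi$.

\begin{theorem}\label{ab}
Let $O=k[G]$ be graded as in Subsection \ref{sab}, with $t>1$. The equivalence classes of abelian extensions of degree $t$ correspond bijectively to the following.
\begin{enumerate}
\item If $p\nmid t$: the elements of $\Ext^1(G,\Gm)$. This group is zero if $k$ is perfect.
\item If $p\mid t$ and $k$ is perfect: the classes of admissible central extensions of $N$ by $\Z/P$ with a continuous action of $\mu_{t'}(\bar k)\rtimes\Gal$, trivial on $\Z/P$ and lifting the natural action on $N$.
\item If $t=p$: the pairs $(c,\beta)$ of \eqref{cb}, modulo the pairs $(\D a-a\ot1-1\ot a,\ a^p+\cD^{p-1}a-a)$ with $a\in O^+$.
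\end{enumerate}
\end{theorem}
\begin{proof}
Work first over $\bar k$. Let $E_w$ and $E_t$ be the fixed rings of $\Xi^P$ and $\Xi^{t'}$. Both are Hopf subalgebras. The eigenspaces of $\Xi$ on $E_t$ are subcoalgebras and invertible $O$-modules. By Lemma \ref{gl} each has a group-like generator, which is unique. These generators form a Galois-stable copy of $\mu_{t'}(\bar k)$, and
\begin{equation}\label{sm}
E\ot\bar k=E_w\rtimes\mu_{t'}(\bar k).
\end{equation}

(1) By \eqref{sm}, $E$ is a form of $E_0$. Let $s$ generate the group $\mu_t\subset E_0\ot\bar k$, acting on $G$ by the scalar $\zeta\neq1$. Over any commutative $\bar k$-algebra, a self-equivalence of $E_0$ multiplies $s$ by a character of $G$. Since $1-\zeta$ is an automorphism of $G$, it is conjugation by a unique character. So the automorphism functor of $E_0$ is $\underline{\Hom}(G,\Gm)$. This is also the automorphism functor of the trivial extension of $G$ by $\Gm$, and every such extension splits over $\bar k$. By faithfully flat descent both sets are $H^1(k,\underline{\Hom}(G,\Gm))$.

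(2) Over $\bar k$, send an abelian extension of degree $P$ to its group of characters. We claim that this is an equivalence from the groupoid of abelian extensions to that of admissible extensions. Compare with $E_0$ by Proposition \ref{comp}(1). The degree on $F^{(j)}$ is then the total degree, so every object is some $E_J$. By Lemma \ref{adm}, exactly the admissible extensions occur. By Proposition \ref{comp}(2) and Lemmas \ref{inj} and \ref{adm}, the equivalences $E_J\to E_{J'}$ correspond to the functions $\tau:N\to\Z/P$ with $\sigma_{J'}-\sigma_J=\delta\tau$. These are also the isomorphisms of the group extensions. This proves the claim.

By \eqref{sm} and Galois descent, giving $E$ over $k$ amounts to giving $E_w$ over $\bar k$, with a continuous semilinear action of $\mu_{t'}(\bar k)\rtimes\Gal$ extending the action on $O\ot\bar k$. The functor above commutes with such base changes, so it carries these actions to those in (2).

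(3) An element of trace one yields $h\in E^+$ with $\Xi h=h-1$, unique modulo $O^+$. Then $1,h,\dots,h^{p-1}$ is an $O$-basis, and $[h,-]=\cD$ on $O$. The elements $h^p-h$ and $\D h-h\ot1-1\ot h$ are invariant, so $E=E(c,\beta)$. Replacing $h$ by $h+a$ changes the pair as stated.
\end{proof}

\begin{remark}
Let $p$ be odd, $\varphi=x-x^{p^2}$, $\kappa^p=-\kappa\ne0$ and $c=\kappa(x\ot x^p-x^p\ot x)$. Then $E(c,0)$ has equal left and right windings by $\varpi$, but it is not cocommutative. Over $\bar k$ its characters form the Heisenberg group of order $p^3$.

Now take $\varphi=x$ and $a\in k\setminus k^p$. By (3), $E(0,ax^p)$ splits over $\bar k$ but not over $k_s$. So Galois descent alone does not give the classification.
\end{remark}

\section{Group-like case}

If $n=1$, then $H=k[G]$ for a torus $G$. Let $n>1$. By Proposition \ref{grad}, either $t=P\geq1$ or $t=2\ne p$.

\begin{proposition}\label{wild}
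If $t=P$, then $H\ot k_s$ is isomorphic to exactly one of the algebras $B^\pm(n,\omega,q)\ot k_s$. Its automorphism group is cyclic of order $n$, generated by $\Ad(g)$.
\end{proposition}
\begin{proof}
We may assume $k=k_s$. By Propositions \ref{tilde} and \ref{grad} and Corollary \ref{five}, exactly one of these algebras, say $H_0$, has the same $\tH$ and the same grading of $O$ as $H$. An automorphism of $H_0$ fixes $g$, hence fixes $O$, and multiplies $y$ by a power of $q$. After composing with a power of $\Ad(g)$, it fixes $\tH$. This finishes the case $P=1$. Let $P>1$.

\emph{Step 1: $k=\bar k$.} Replacing $x$ by $x^{-1}$ if necessary, $\varphi=1-x^{-\omega}$ has degree one. Then
$$\theta(x)=x\big(\lambda+(1-\lambda)x^\omega\big)^{-1/\omega}.$$
So $k[x]$ and its ideal $(x)$ are graded. Using the coordinate $x_1\cdots x_j$, we see that the local ring of $F^{(j)}$ at $x_1=0$ is $\theta$-stable, and that setting $x_1=0$ commutes with $\theta$.

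Take $J$ from Proposition \ref{comp}. The degree zero elements $\D x^P$ and $\D\varphi/(1\ot\varphi)$ have coprime orders along $x_1=0$. So we may assume that $J$ has order zero there. Put $j(x)=J(0,x)$. Then $[j]=[J]|_{x_1=0}$ lies in $O\ot R$. Setting $x_1=0$ in $\delta J$ shows that $\delta j/J$ has degree zero. So $\Ad(j)$ is an isomorphism $H_0\to H$.

An automorphism fixing $\tH$ is $\Ad(j)$ with $\deg\delta j=0$. Write $j=x^ij_0$, with $j_0$ of order zero at $0$. Setting $x_1=0$ in $\delta j$ gives $\deg j_0=0$. So $\Aut H_0$ is generated by $\Ad(g)$ and $\Ad(x)$. Since $g^m=x^\omega$ and $\Ad(x)$ has order $P$, it is cyclic of order $n$.

\emph{Step 2: $k=k_s$.} By Step 1 there is an isomorphism fixing $\tH$ over a finite purely inseparable extension $k'$. Its two pullbacks to the local ring $k'\ot k'$ agree modulo the maximal ideal. If they are equal, it descends to $k$. Otherwise the lowest order term of their quotient gives a nonzero derivation $d$ of $H_0\ot\bar k$ which is a coderivation, kills $\tH$, and commutes with $\Xi^r$. We show that no such $d$ exists.

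With $e_i$ as in Proposition \ref{comp}, put $a=\sum d(e_i)e_i$. Then $a$ is fixed by $(\Xi^r)^m$ and commutes with $\tH$, so $a\in O$. Also $d=[a,-]$. As $d$ is a coderivation, $\D a-a\ot1-1\ot a$ has degree zero. By \eqref{DD}, $\cD a$ is skew-primitive of the same type as $\cD x/x$, so it is a scalar multiple of $\cD x/x$. Thus $x\,da/dx$ is constant, hence zero, and $a\in\bar k[x^{\pm p}]$. The same argument applies to $\bar k[x^{\pm p^i}]$ for $p^i<P$, using the Frobenius image of \eqref{DD}. So $a\in\bar k[x^{\pm P}]$ is central, and $d=0$.

The automorphisms found in Step 1 are defined over $k$, so the proof is complete.
\end{proof}

\begin{proposition}\label{dih}
Let $t=2\ne p$. If $m=1$, then $H\ot k_s\cong k_s\mathbb D$. If $m>1$, then $\omega=md$ with $(m+1)d$ even, and $H\ot k_s$ is determined by $(m,d,q)$. For every such triple with $q\in k$ and $p\nmid2md$, there is a model $D(m,d,q)$ over $k$. Its automorphism group over $k_s$ is $\Z/m$ times a subgroup of $\Z$, with trivial Galois action. The first factor is generated by $\Ad(gx^{-d})$.
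\end{proposition}
\begin{proof}
\emph{Step 1: a generator.} Assume $k=k_s$, and choose $\xi$ of order $2m$ with $\xi^2=q$. Let $M=\{h\in H\mid\Xi^lh=\Xi^rh=\xi h\}$. As $H\to k^\Gamma$ is onto, $\epsilon(M)\ne0$. The eigenspaces of $\Xi^r$ give a strong grading of $Q$ over the field $L$. So $M$ has rank one over $O$, and its nonzero elements are units of $Q$. Choose a generator $s$ with $\epsilon(s)=1$. Then $Q=\tQ\oplus\tQ s$ and $sx=x^{-1}s$.

By \eqref{wind}, $J=\D(s)(s\ot s)^{-1}$ is fixed by the three maps in Lemma \ref{rig}. So $J=\sum_{l=0}^{m-1}J_lW^l$ with $J_l\in F^{(2)}$, where only $J_0$ occurs if $m=1$. Lemma \ref{gl}, applied to the component $M\to M\ot M$ of $\D$, gives $J_0=1$. If $m=1$, then $s$ is group-like and $s^2$ is a central power of $x$. So $s^2=1$ and $H=k\mathbb D$.

\emph{Step 2: the coproduct.} Let $m>1$. Write $sy=\rho ys$ with $\rho\in F$. Then $\rho^m=f(x^{-1})/f(x)=-x^{-\omega}$, so $\omega=md$. Put $a=x^d$. Since $us=\xi su$ and $u/y$ is a unit at $e$, we have $\rho(e)=\xi^{-1}$. So $\rho=\xi^{-1}a^{-1}$. Similarly $g^m=a^m$ and the counit give $sg=a^{-2}gs$.

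Put $a_1=a\ot1$ and $a_2=1\ot a$. Applying $\D$ to $sy=\rho ys$ gives
$$J(W)(a_2+a_1^{-1}W)=(1+W)J(qW).$$
Hence $J_l=J_{l-1}(q^{l-1}-a_1^{-1})/(a_2-q^l)$ for $1\le l<m$. That is, $\D s=\sum_ls'_l\ot s_l$, where
$$s'_l=\prod_{i=1}^l(q^{i-1}-a^{-1})\,(gy^{-1})^ls,\qquad s_l=\prod_{i=1}^l(a-q^i)^{-1}\,y^ls.$$
The terms have distinct bidegrees, so $s'_l,s_l\in H$. For $h\in H\cap\tQ s$ we have $h=\sum_lhS(s'_l)s_l$, with $hS(s'_l)\in\tH$. Therefore $H=\tH\oplus\sum_l\tH s_l$.

\emph{Step 3: the square of $s$.} Write $s^2=zg$ with $z\in O$, and $\sum_lAs_l=Is$ with $I$ a fractional ideal of $A$. Then $Is$ is the $\xi$-eigenspace of $\Xi^r$ on $H$. The grading is strong, so $(Is)^2=Ag$. That is, $I\cdot sIs^{-1}\cdot z=A$.

The ideal $I$ is trivial where $y\ne0$ and where $a=1$. At a point with $a=q^j$, $0<j<m$, the element $y$ is a local parameter and $a-q^j$ has order $m$. So $I$ has order $j-m$ there, and $sIs^{-1}$ has order $-j$. Together with $\epsilon(z)=1$, this gives
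$$z=\tfrac1mx^i(1+a+\dots+a^{m-1})$$
for some $i$. As $s$ commutes with $s^2$, we have $z(x^{-1})a^{-2}=z(x)$. So $2i=-(m+1)d$.

All relations and coproducts are now determined by $(m,d,\xi)$. So any two such algebras are isomorphic by a map matching $x,y,g,s$. One of them is $D(m,d,\xi^{-1})$, which is defined over $k(\xi)$.

\emph{Step 4: descent.} Put $g_0=gx^{-d}$. It has order $m$ and commutes with $s$. An automorphism fixes $x,g$, multiplies $y$ by a power of $q$, and sends $s$ to some $x^is$. The automorphism group therefore has the stated form.

Return to an arbitrary $k$ containing $q$. If $\xi\in k$, we are done. Otherwise $m$ is even, and the nontrivial automorphism $\tau$ of $k(\xi)/k$ sends $\xi$ to $-\xi$. The element $g_0^{m/2}s$ is a generator as in Step 1 for $-\xi$. By the uniqueness in Step 3, there is a $\tau$-semilinear Hopf automorphism fixing $x,y,g$ and sending $s$ to $g_0^{m/2}s$. It is an involution and commutes with all the automorphisms just described. Its fixed ring is the required model.
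\end{proof}

For a continuous homomorphism $\alpha:\Gal\to\Z/n$, let $B^\pm(n,\omega,q)_\alpha$ be the fixed ring of the action $\tau\mapsto\Ad(g)^{\alpha(\tau)}\ot\tau$ on $B^\pm(n,\omega,q)\ot k_s$. For $\alpha:\Gal\to\Z/m$, define $D(m,d,q)_\alpha$ in the same way using $gx^{-d}$. We can now state the classification.

\begin{theorem}\label{main}
Over any field $k$, the affine prime regular Hopf algebras of GK-dimension one are exactly the following.
\begin{enumerate}
\item The abelian extensions $E$ of Subsection \ref{sab}, the algebras $T(E,q,f)$ and, if $p=2$, the algebras $T^\sharp(E,q,f,b)$.
\item The coordinate rings of one-dimensional tori.
\item The algebras $B^+(n,\omega,q)_\alpha$ and $B^-(n,\omega,q)_\alpha$.
\item The algebras $D(m,d,q)_\alpha$, where $q\in k^\times$ has order $m\ge2$, $(m+1)d$ is even, and $p\nmid2md$.
\item If $p\ne2$: the algebra $k\mathbb D$, and two forms of it for each quadratic extension of $k$.
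\end{enumerate}
Algebras of different families are not isomorphic, and there are no repetitions in \emph{(2)--(5)}. Two algebras of type $T$, or two of type $T^\sharp$, are isomorphic if and only if $q=q'$ and some Hopf isomorphism $E\to E'$ sends $f$ to $c^mf'$, with $c\in k^\times$ and, for $T^\sharp$, $b'=c^mb$.
\end{theorem}
\begin{proof}
These algebras lie in $\cH$ by Subsection 2.3, Proposition \ref{ex} and Lemma \ref{base}. A primitive $H$ is in (1) by Proposition \ref{prim}. The isomorphism criterion follows from that proposition and Lemma \ref{rat}, since the only choice made is the scaling of $y$.

A group-like $H$ with $n>1$ is a $k_s/k$-form of a model in Proposition \ref{wild} or \ref{dih}, and $H$ determines the parameters of the model. The forms of a model correspond to $H^1(\Gal,\Aut)$. For $B^\pm$ this is $\Hom(\Gal,\Z/n)$. For $D(m,d,q)$ it is $\Hom(\Gal,\Z/m)$, because $\Gal$ has no nontrivial continuous homomorphism to $\Z$. Finally $\Aut(k_s\mathbb D)=\Aut(\mathbb D)\cong\mathbb D$, and the nontrivial finite subgroups of $\mathbb D$ have order two and form two conjugacy classes. This gives (5).
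\end{proof}

Theorems \ref{main} and \ref{ab} together give a complete list whenever $k$ is perfect or $p\nmid n$. By \cite{HTWZ}, a noetherian locally PI Hopf algebra is affine, and algebras of GK-dimension one are locally PI \cite{SSW}. So ``affine'' may be replaced by ``noetherian'' in Theorem \ref{main}.

\begin{corollary}
Let $p=0$. There is exactly one primitive algebra in $\cH$ for each $n\ge1$ and each $q\in k$ with $q^n=1$. An algebra in $\cH$ over $\bar k$ has a model over $k$ if and only if $q\in k$. In particular, the smallest field of definition of $D(m,d,\xi)$ is $\mathbb Q(\xi^2)$.
\end{corollary}
\begin{proof}
In the primitive case $E=E_0$ by Theorem \ref{ab}(1), and we may take $f=x$. The condition $q\in k$ is necessary by Lemma \ref{rat}. It is sufficient by the constructions in Section 4 and Proposition \ref{dih}.
\end{proof}

For $k$ algebraically closed of characteristic zero, Theorem \ref{main} is the theorem of Wu, Liu and Ding.

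\end{document}
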